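\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}

\title[Subgroups of hyperbolic groups that are not co-Hopfian]{One-ended finite type subgroups of hyperbolic groups that are not co-Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a torsion-free hyperbolic group with a subgroup that has a finite classifying space, does not split over any cyclic group, and is conjugate to a proper subgroup of itself. Hence Sela's co-Hopf theorem does not extend to the finitely presented subgroups of hyperbolic groups, nor to those of finite type.
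\end{abstract}

\maketitle

\section*{Introduction}

A group is \emph{co-Hopfian} if it is not isomorphic to any of its proper subgroups. In 1997 Sela \cite{Se}, building on his work with Rips \cite{RS}, proved that every one-ended torsion-free hyperbolic group is co-Hopfian. Soon afterwards Kapovich and Wise \cite{KW} showed that finitely generated subgroups of hyperbolic groups do not inherit this rigidity: they found a one-ended subgroup that does not split over a cyclic group and is not co-Hopfian. To our knowledge, it has remained open whether Sela's theorem holds for \emph{finitely presented} subgroups. We show that it does not, even under a much stronger finiteness assumption.

We say that a group has \emph{finite type} when it has a finite classifying space; such a group is in particular finitely presented. A \emph{cyclic splitting} is a non-trivial decomposition as an amalgamated product or an HNN extension over a cyclic group, possibly the trivial one. By Stallings' theorem, a non-trivial finitely generated torsion-free group with no cyclic splitting is one-ended.

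\begin{teo} \label{main:teo}
There are a torsion-free hyperbolic group $G$, a subgroup $H<G$ and an element $t\in G$ such that
\begin{enumerate}
\item $H$ has finite type,
\item $H$ is one-ended and has no cyclic splitting,
\item $tHt^{-1}$ is a proper subgroup of $H$.
\end{enumerate}
Moreover, $G$ is the ascending HNN extension of $H$ with stable letter $t$.
\end{teo}

Further finitely generated examples have appeared after \cite{KW}. Ollivier and Wise \cite{OW} built one with property (T), and Baik and Jang \cite{BJ} recently used subgroups that are conjugated into themselves to prove that the co-Hopf property is not profinite. The usual source of such examples is small cancellation theory, which produces hyperbolic groups of cohomological dimension two. No finitely presented example can be found there, since it would be hyperbolic by a theorem of Gersten \cite{Ge}, and Sela's theorem would apply. In a different direction, Stark and Woodhouse \cite{SW} showed that a finite index subgroup of a one-ended hyperbolic group may be isomorphic to an infinite index one.

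The group $H$ is of course not hyperbolic. The first finitely presented non-hyperbolic subgroups of hyperbolic groups are due to Brady \cite{Br}, and the first ones of finite type to Italiano, Martelli, and Migliorini \cite{IMM}. Those subgroups are normal, so the ambient group acts on them by automorphisms. Injective endomorphisms that are not surjective and have a hyperbolic mapping torus are well understood for free groups \cite{Ka, Mu}. Theorem \ref{main:teo} provides one for a one-ended group.

\begin{cor}
There are a finite aspherical complex with one-ended fundamental group and a self-map of it that is $\pi_1$-injective, is not $\pi_1$-surjective, and whose mapping torus has hyperbolic fundamental group.
\end{cor}

The most familiar self-embeddings of one-ended groups, like those of $\Z^2$ or of a product of free groups, come with large centralisers. Here there are none.

\begin{cor}
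There is a group of finite type that has no cyclic splitting and is not co-Hopfian, in which the centraliser of every non-trivial element is infinite cyclic.
\end{cor}
\begin{proof}
The last property holds in the torsion-free hyperbolic group $G$, and it passes to the subgroup $H$.
\end{proof}

The idea of the construction is the following. Let $B=N\rtimes \Z$ be a hyperbolic group with $N$ of finite type. The monodromy of $N$ extends to a non-surjective endomorphism of $N*\langle e\rangle$ that doubles the letter $e$. To get a one-ended group we replace the free product with an HNN extension of $N$ over a free group $C$. The doubling still makes sense provided that $B$ contains a certain 2-dimensional group $V$, built from two endomorphisms of $C$. Most of the work consists of placing $V$ inside a suitable $B$. We do this by gluing many copies of a fibered 5-dimensional space along three fibered 3-manifolds that form a triangle.

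\subsection*{Structure of the paper}
The triangle is found in Section \ref{triangle:section}, inside a finite cover of the fibered hyperbolic 5-manifold of \cite{IMM}. In Section \ref{retract:section} we use it to realise some 2-dimensional groups as retracts of fibered hyperbolic groups. Section \ref{endo:section} contains the definition of $V$ and the proof of Theorem \ref{main:teo}. Some questions are collected in Section \ref{further:section}.

\section{The triangle} \label{triangle:section}

\subsection{A fibered 5-manifold}
We use the hyperboloid model $\Hy^5\subset \R^{5,1}$, with the form $q=-x_0^2+x_1^2+\dots+x_5^2$. If $M$ is a finite-volume hyperbolic manifold whose cusp sections are tori, we write $\bar M$ for a compact core bounded by flat cusp sections.

We call a class in $H^1(M;\R)$ \emph{fibered} if it is represented on $\bar M$ by a nowhere vanishing closed 1-form that restricts to a non-zero constant form on every boundary torus. This does not depend on the chosen sections, and it makes sense also when $M$ is closed. Fibered classes pull back to fibered classes in finite covers. They form an open set, because every class is represented by a closed form with constant restrictions to the boundary tori. A primitive integral fibered class is induced by a fibration $\bar M\to S^1$ whose fibers are connected and meet $\partial \bar M$ in totally geodesic tori.

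\begin{teo}[Italiano -- Martelli -- Migliorini \cite{IMM}] \label{IMM:teo}
The reflection group of the finite-volume right-angled polytope $P^5\subset \Hy^5$ has a torsion-free finite index subgroup $\Gamma_0$ such that $\Hy^5/\Gamma_0$ has toric cusp sections and has a fibered class.
\end{teo}

The reflection group of $P^5$ is the level two congruence subgroup of ${\rm O}^+(5,1;\Z)$, see \cite{RT}. So we may suppose that $\Gamma_0$ consists of integral matrices.

\subsection{Three subspaces}
Suppose that two 3-dimensional subspaces of $\Hy^5$ intersect in a line. The unit normal sphere at a point of the line is a 3-sphere, in which the two subspaces determine two disjoint great circles. We call the distance between these circles the \emph{angle} between the subspaces. From now on $\{i,j,k\}=\{1,2,3\}$, unless otherwise stated, and
$$g_1=6, \qquad g_2=6, \qquad g_3=8.$$

A positive definite plane $W\subset \R^{5,1}$ determines the 3-dimensional subspace $W^\perp\cap \Hy^5$.

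\begin{lemma} \label{subspaces:lemma}
There are three rational positive definite planes $W_1,W_2,W_3$ that together span $\R^{5,1}$, such that the subspaces $A_i=W_i^\perp\cap \Hy^5$ have these properties:
\begin{enumerate}
\item $A_i$ and $A_j$ intersect in a line, with an angle $\theta_k>2\pi/g_k$;
\item the stabiliser of $A_i$ in $\Gamma_0$ acts cocompactly on $A_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\pi/3+\pi/3+\pi/4<\pi$, there is a compact triangle in $\Hy^2$ with acute angles $\theta_k>2\pi/g_k$. Write $\R^{5,1}=\R^{2,1}\oplus \R^3$. Let $v_i\in \R^{2,1}$ be a unit normal to the side opposite to $\theta_i$, and let $z_1,z_2,z_3$ be an orthonormal basis of $\R^3$. The planes $W_i={\rm span}(v_i,z_i)$ span $\R^{5,1}$. The space $W_i+W_j$ is positive definite of dimension 4, so $A_i\cap A_j$ is a line with normal space $W_i+W_j$. In this normal space $A_i$ and $A_j$ determine two planes with principal angles $\theta_k$ and $\pi/2$. Hence (1) holds.

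All these conditions are open in $(W_1,W_2,W_3)$. Let $W_0$ be the plane spanned by $(3,4,0,0,0,0)$ and $(0,0,1,0,0,0)$. The restriction of $q$ to $W_0^\perp$ is rationally equivalent to $-7y_0^2+y_1^2+y_2^2+y_3^2$, which does not represent zero over $\Q$. The group ${\rm SO}(q,\Q)$ is dense in ${\rm SO}(q,\R)$, and the latter is transitive on positive definite planes. So we can perturb each $W_i$ to a plane in the ${\rm SO}(q,\Q)$-orbit of $W_0$, and we keep writing $\theta_k$ for the perturbed angles. Now $q$ is anisotropic over $\Q$ on $W_i^\perp$, and (2) follows from the compactness criterion for arithmetic groups.
\end{proof}

\subsection{A congruence cover}
Given a finite index subgroup $\Gamma<\Gamma_0$, we set $M=\Hy^5/\Gamma$ and let $Y_i\subset M$ be the image of $A_i$. The next proof is a variation of an argument of Millson \cite{Mi}.

\begin{lemma} \label{congruence:lemma}
There is a finite index subgroup $\Gamma_1<\Gamma_0$ such that the following holds for every finite index $\Gamma<\Gamma_1$. Each $Y_i$ is an embedded closed orientable totally geodesic 3-manifold. The intersection $Y_i\cap Y_j$ is a finite union of disjoint simple closed geodesics, along which the angle is $\theta_k$. Finally $Y_1\cap Y_2\cap Y_3=\emptyset$.
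\end{lemma}
\begin{proof}
Fix a basis of integral vectors for each $W_i$. Let $Q$ be the maximum of $q$ on these six vectors, and let $\Gamma_1$ consist of the elements of $\Gamma_0$ that are congruent to the identity modulo some fixed $m>2Q$.

Suppose that $\gamma A_i$ and $\gamma'A_j$ share a point $x$, where $\gamma,\gamma'\in\Gamma_1$ and we allow $i=j$. Let $w\in W_i$ and $w'\in W_j$ be basis vectors. Both $\gamma w$ and $\gamma'w'$ lie in the positive definite space $x^\perp$, so $|\langle \gamma w,\gamma' w'\rangle|\leq Q$. Since $A_i$ meets $A_j$, we also have $|\langle w,w'\rangle|\leq Q$. The two products are congruent modulo $m$, and therefore
$$\langle \gamma w,\gamma' w'\rangle=\langle w,w'\rangle.$$

If $i=j$, the vector $\gamma w-\gamma' w\in x^\perp$ has norm zero and hence vanishes. So $\gamma A_i=\gamma'A_i$, and $Y_i$ is embedded. We also see that the stabiliser of $A_i$ fixes $W_i$ pointwise. Its elements have determinant one since $m>2$, so $Y_i$ is orientable.

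If $i\neq j$, the equality of the Gram matrices shows that the pair $(\gamma A_i,\gamma'A_j)$ is isometric to $(A_i,A_j)$. So $Y_i\cap Y_j$ is a compact totally geodesic 1-manifold, with the stated angle.

A triple point $x$ would give six vectors in $x^\perp$ with the same Gram matrix as a basis of $\R^{5,1}$, and this is impossible.
\end{proof}

\subsection{A compatible fibration}
We want a fibration of $M$ that behaves well on the $Y_i$ and on their intersections. Compatible fibrations on 3-manifolds that meet along a geodesic were used by Sun \cite{Su} to find non-separable subgroups. We need the following two results.

\begin{itemize}
\item (Long -- Reid \cite{LR}.) Every geometrically finite subgroup $\Lambda$ of the reflection group of a finite-volume right-angled hyperbolic polytope is a retract of some finite index subgroup. If $\Lambda<\Gamma$, after intersecting we may take this finite index subgroup inside $\Gamma$.
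\item (Agol \cite[Theorem 5.1]{A1} and \cite{A2}.) If $Y$ is a closed orientable hyperbolic 3-manifold, every non-zero class in $H^1(Y;\Q)$ pulls back to a limit of fibered classes in some finite cover.
\end{itemize}

\begin{prop} \label{compatible:prop}
There are a finite index subgroup $\Gamma<\Gamma_1$ and a primitive integral fibered class $\xi$ on $M=\Hy^5/\Gamma$ such that
\begin{enumerate}
\item $\xi$ is non-zero on every component of every $Y_i\cap Y_j$;
\item the restriction of $\xi$ to every $Y_i$ is fibered;
\item there is a compact core $\bar M$ that contains $Y_1\cup Y_2\cup Y_3$ in its interior, and whose boundary tori have systole larger than $2\pi$.
\end{enumerate}
\end{prop}
\begin{proof}
Start with $\Gamma=\Gamma_1$ and a real fibered class $\xi$ given by Theorem \ref{IMM:teo}. When we pass to a finite index subgroup, the new $Y_i$ covers the old one, and each component of the new $Y_i\cap Y_j$ covers a component of the old one. So every condition, once achieved, survives finite covers. It also survives small perturbations of $\xi$. We may thus deal with the conditions one at a time.

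For each component $c$ of each $Y_i\cap Y_j$, the cyclic group $\pi_1(c)$ is a retract of a finite index subgroup of $\Gamma$. Pick a finite index normal subgroup $\Gamma'\triangleleft\Gamma$ contained in all of these subgroups. Some closed geodesic above $c$ has infinite order in $H_1(\Gamma')$. The deck group permutes the closed geodesics above $c$ transitively, so they all have infinite order. Replace $\Gamma$ with $\Gamma'$. A generic small perturbation of $\xi$ now satisfies (1).

Fix $i$ and perturb $\xi$ to a rational class. Its restriction to $Y_i$ is non-zero by (1). So there is a finite index subgroup $\Lambda<\pi_1(Y_i)$ with arbitrarily small classes $\eta\in H^1(\Lambda;\R)$ such that $\xi|_\Lambda+\eta$ is fibered. The group $\Lambda$ is convex cocompact, so there is a retraction $\rho\colon \Gamma'\to \Lambda$ from a finite index subgroup $\Gamma'<\Gamma$. The stabiliser of $A_i$ in $\Gamma'$ is torsion-free and retracts onto its finite index subgroup $\Lambda$, hence it equals $\Lambda$. Replace $\Gamma$ with $\Gamma'$ and $\xi$ with $\xi+\rho^*\eta$, for a small $\eta$. After doing this for $i=1,2,3$ we get (2).

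Choose now $\bar M$ large enough to contain the compact set $Y_1\cup Y_2\cup Y_3$ in its interior. Only finitely many conjugacy classes are represented by closed geodesics of length at most $2\pi$ in $\partial\bar M$. Since $\Gamma$ is residually finite, a finite index normal subgroup avoids them all, and we get (3). To conclude, we perturb $\xi$ to a rational class and rescale it.
\end{proof}

\subsection{The filling} \label{filling:subsection}
Let $f\colon \bar M\to S^1$ be a fibration that induces $\xi$, with connected fiber $\bar F$ bounded by totally geodesic 3-tori. Collapse every boundary component of every fiber to a point. We get a compact space $\hat M$ and a fibration $f\colon \hat M\to S^1$, whose fiber $\hat F$ is $\bar F$ with a cone attached to each boundary component.

In the language of Fujiwara and Manning, $\hat M$ is a $2\pi$-filling of $M$ whose filling cores are circles. They prove in \cite[Theorem 2.7]{FM} that such a filling has a locally CAT$(-\kappa)$ length metric, for some $0<\kappa\leq 1$. The metric is constructed by attaching warped products to $\bar M$, so it is still the hyperbolic one near $Y_1\cup Y_2\cup Y_3$. In particular $Y_i$ is locally convex, and hence $\pi_1$-injective, in $\hat M$.

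The infinite cyclic cover of $\hat M$ is $\hat F\times \R$. So $\hat F$ is a finite aspherical complex, with fundamental group
$$K=\ker\big(f_*\colon \pi_1(\hat M)\to \Z\big).$$
The following fact is proved in \cite[Section 3]{IMM}. Our fibration is a different one, so we recall the argument.

\begin{lemma} \label{K:lemma}
We have $H_4(K;\Z/2)\neq 0$, and $K$ has no cyclic splitting.
\end{lemma}
\begin{proof}
Triangulate $\hat F$. The sum of all the 4-simplexes is a non-trivial cycle modulo 2. Since $\pi_1(\bar F)\to K$ is onto, the preimage of $\bar F$ in any connected cover of $\hat F$ is connected. So a non-zero 4-cycle in the cover contains all the 4-simplexes, and there are no such cycles if the cover is infinite. Hence $H_4(K';\Z/2)=0$ for every infinite index subgroup $K'<K$.

The vertex groups of a cyclic splitting have infinite index, and the edge group has trivial $H_3$. The Mayer -- Vietoris sequence would give $H_4(K;\Z/2)=0$.
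\end{proof}

\section{Fibered groups with a prescribed retract} \label{retract:section}

\subsection{Admissible complexes}
Let $\Delta$ be a triangle with vertices coloured by $1,2,3$. Its \emph{$i$-th side} is the one opposite to the vertex $i$. A \emph{coloured complex} is obtained from finitely many copies of $\Delta$ by identifying some sides and vertices via the identity map. It need not be simplicial. The link of a vertex $v$ is a bipartite graph, with one vertex for each edge at $v$ and one edge for each triangle at $v$.

\begin{defn}
A connected coloured complex is \emph{admissible} if the link of each vertex of colour $k$ is connected and has girth at least $g_k$.
\end{defn}

If we realise $\Delta$ in $\Hy^2$ with angles $\pi/3,\pi/3,\pi/4$, an admissible complex is locally CAT$(-1)$ by the link condition. So it is aspherical, and its fundamental group is torsion-free and hyperbolic. This section is devoted to the following result.

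\begin{teo} \label{retract:teo}
Let $V$ be the fundamental group of an admissible complex $X$, and let $\chi_V\colon V\to \Z$ be a homomorphism. There are a torsion-free hyperbolic group $B$ containing $V$ and a surjective homomorphism $\chi\colon B\to \Z$ extending $\chi_V$, such that
\begin{enumerate}
\item $V$ is a retract of $B$, and it is quasiconvex and malnormal;
\item $N=\ker \chi$ has finite type, contains $K$, and has no cyclic splitting.
\end{enumerate}
\end{teo}

\subsection{The space $Z$}
We replace each triangle of $X$ with a copy of $\hat M$, letting $Y_i$ play the role of the $i$-th side. This kind of substitution is familiar from hyperbolisation procedures, see \cite{DJ}.

Take one copy $\{\sigma\}\times \hat M$ for each triangle $\sigma$ of $X$. Identify $(\sigma,y)$ with $(\sigma',y)$ in these two cases:
\begin{itemize}
\item $y\in Y_i$, and $\sigma,\sigma'$ have the same $i$-th side;
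\item $y\in Y_i\cap Y_j$, and $\sigma,\sigma'$ have the same vertex of colour $k$.
\end{itemize}
The result is a compact connected length space $Z$, and we set $B=\pi_1(Z)$. Forgetting $\sigma$ gives a \emph{folding map} $p\colon Z\to \hat M$. It shows that each copy of $\hat M$ is embedded and $\pi_1$-injective in $Z$.

\begin{prop} \label{CAT:prop}
The space $Z$ is locally CAT$(-\kappa)$. Hence it is aspherical, and $B$ is torsion-free and hyperbolic.
\end{prop}
\begin{proof}
Consider a point $(\sigma,y)$. If $y$ lies in no $Y_i$, it has a neighbourhood isometric to a ball in $\hat M$. If $y$ lies in exactly one $Y_i$, it has a neighbourhood made of finitely many hyperbolic 5-balls glued along a common totally geodesic 3-ball. This is CAT$(-1)$ by the gluing theorem \cite[Chapter II.11]{BH}.

Suppose that $y\in Y_i\cap Y_j$. Let $\Lambda$ be the link in $X$ of the vertex of $\sigma$ with colour $k$. A neighbourhood of our point is a ball in the hyperbolic cone over the spherical join $S^0*L$, where $L$ is as follows. For each edge of $\Lambda$ take a unit 3-sphere containing two great circles $S_i,S_j$ at distance $\theta_k$, which correspond to the endpoints of the edge. Then identify all the circles that correspond to the same vertex of $\Lambda$. By \cite[II.3.14 and II.3.15]{BH} it suffices to prove that $L$ is CAT$(1)$.

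The same construction with a finite tree in place of $\Lambda$ gives a CAT$(1)$ space. Indeed its Euclidean cone is built by successively gluing copies of $\R^4$ along planes, and is therefore CAT$(0)$. The circles $S_i$ and $S_j$ are disjoint, so $L$ is locally isometric to such a space, and it is locally CAT$(1)$. By \cite[II.4.16]{BH}, we are left to exclude closed local geodesics of length less than $2\pi$.

Give length $\theta_k$ to each edge of $\Lambda$. Send a point $z$ of a 3-sphere to the point of the corresponding edge at distance $\min\{d(z,S_i),\theta_k\}$ from the endpoint associated to $S_i$. This defines a 1-Lipschitz map $L\to\Lambda$. Every essential loop in $\Lambda$ has length at least $g_k\theta_k>2\pi$. So a closed local geodesic of length less than $2\pi$ in $L$ has null-homotopic image, and it lifts to the cover of $L$ modelled on the universal cover of $\Lambda$. The lift lies in the union of the spheres over a finite subtree. This union is CAT$(1)$, so it contains no closed local geodesic that short.
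\end{proof}

\subsection{The retraction}
Since $Y_1\cap Y_2\cap Y_3=\emptyset$, there is a map $r\colon \hat M\to \Delta$ whose barycentric coordinates are proportional to the distances from $Y_1,Y_2,Y_3$. It sends $Y_i$ into the $i$-th side. Applying it to each copy of $\hat M$ we get a map
$$R\colon Z\longrightarrow X.$$

There is also a map $s\colon \Delta\to \hat M$ that sends the $i$-th side into $Y_i$. To get it, send the vertex $k$ to a point of $A_i\cap A_j$, send the $i$-th side to a segment in $A_i$, and extend to a map $\Delta\to \Hy^5$. Then project to $M$ and retract onto $\bar M$. Applying $s$ to each triangle we get a map
$$S\colon X\longrightarrow Z.$$

The composition $r\circ s$ preserves each face of $\Delta$, so $R\circ S$ is homotopic to the identity via a straight line homotopy. We identify $V$ with $S_*(V)<B$, and $R$ induces a retraction $\rho\colon B\to V$.

\begin{prop} \label{malnormal:prop}
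The subgroup $V<B$ is quasiconvex and malnormal.
\end{prop}
\begin{proof}
A retract is undistorted, hence quasiconvex. Suppose that $gvg^{-1}\in V$ for some $g\in B$ and some non-trivial $v\in V$. Applying $\rho$ we find $gvg^{-1}=\rho(g)v\rho(g)^{-1}$, so $h=\rho(g)^{-1}g$ commutes with $v$. The centraliser of $v$ in $B$ is infinite cyclic, and $\rho$ is injective on it because $\rho(v)=v$ has infinite order. Since $\rho(h)=1$ we get $h=1$, that is $g\in V$.
\end{proof}

\subsection{The kernel}
We define
$$\chi=f_*\circ p_*+\chi_V\circ\rho\colon B\longrightarrow \Z.$$
The map $p\circ S$ factors through $\Delta$, so $\chi$ extends $\chi_V$. The restriction of $R$ to a copy of $\hat M$ also factors through $\Delta$, so $\chi$ restricts to $f_*$ on every copy. In particular $\chi$ is onto, and $N=\ker \chi$ contains $K$.

\begin{prop} \label{finite:prop}
The group $N$ has finite type.
\end{prop}
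\begin{proof}
Call a subspace of $Z$ \emph{tame} if its preimage in the infinite cyclic cover determined by $\chi$ is homotopy equivalent to a finite complex. Since $Z$ is aspherical, we must show that $Z$ is tame.

Each copy of $\hat M$ is tame. By Proposition \ref{compatible:prop}, so is each copy of $Y_i$ and of $Y_i\cap Y_j$: their preimages consist of finitely many products of a closed surface with $\R$, and of finitely many lines, respectively. We may triangulate $Z$ so that all these subspaces are subcomplexes. If two subcomplexes and their intersection are tame, then their union also is. It follows that each copy of $Y_1\cup Y_2\cup Y_3$ is tame.

We now assemble $Z$ in three steps. We start with the disjoint union of one copy of $Y_i\cap Y_j$ for each vertex of $X$. For each edge of $X$ we attach a copy of $Y_i$ along $(Y_i\cap Y_j)\sqcup (Y_i\cap Y_k)$. For each triangle we attach a copy of $\hat M$ along $Y_1\cup Y_2\cup Y_3$. Every attachment preserves tameness.
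\end{proof}

Actions on trees are always without inversions. We will use repeatedly that, when the edge stabilisers are cyclic, a non-cyclic subgroup fixes at most one vertex.

\begin{prop} \label{N:prop}
Every action of $N$ on a tree with cyclic edge stabilisers has a global fixed vertex. Hence $N$ has no cyclic splitting.
\end{prop}
\begin{proof}
Call \emph{piece} a component of the preimage of a copy of $\hat M$ in the universal cover $\tilde Z$. The stabiliser $N_P$ in $N$ of a piece $P$ is isomorphic to $K$. By Lemma \ref{K:lemma} it fixes a unique vertex $v_P$ of the tree.

If two pieces $P,P'$ share a lift of some $Y_i$, then $N_P\cap N_{P'}$ contains the kernel of $f_*$ on $\pi_1(Y_i)$. This is the fundamental group of a closed hyperbolic surface, so $v_P=v_{P'}$. The links in $X$ are connected, so any two intersecting pieces are joined by a chain of pieces in which consecutive ones share a lift of some $Y_i$. Since $\tilde Z$ is connected, the vertex $v_P$ does not depend on $P$. We have $nv_P=v_{nP}$ for all $n\in N$, so this vertex is fixed by $N$.
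\end{proof}

Theorem \ref{retract:teo} follows from Propositions \ref{CAT:prop} to \ref{N:prop}.

\section{The endomorphism} \label{endo:section}

\subsection{Two self-maps of a graph}
Let $\Theta$ be the graph with two vertices and 17 edges $x_n$, indexed by $n\in \Z/17$ and all oriented from the first vertex to the second. We define two maps $\alpha,\beta\colon \Theta\to\Theta$ that exchange the vertices, by setting
\begin{align*}
\alpha(x_n)&=x_n^{-1}\,x_{n+1}\,x_{n+3}^{-1}\,x_{n+6}\,x_{n+10}^{-1},\\
\beta(x_n)&=x_n^{-1}\,x_{n+5}\,x_{n+11}^{-1}\,x_{n+18}\,x_{n+26}^{-1}.
\end{align*}
The differences between consecutive indices are $1,2,3,4$ for $\alpha$ and $5,6,7,8$ for $\beta$. A pair of distinct elements of $\Z/17$ can be written in a unique way as $\{n,n+d\}$ with $1\leq d\leq 8$. We deduce these two properties:
\begin{enumerate}
\item[(i)] each unordered pair of edges occurs consecutively at most once in the whole family of 34 paths;
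\item[(ii)] the paths $\alpha(x_n)$ have pairwise distinct first edges and pairwise distinct last edges, and so do the paths $\beta(x_n)$.
\end{enumerate}
Words with no repeated two-letter subwords were used in a similar way by Wise \cite{Wi}.

The maps $\alpha$ and $\beta$ are immersions. After choosing a basepoint and an edge to connect it with its image, they induce injective endomorphisms $a,b$ of the free group $C=\pi_1(\Theta)$ of rank 16.

\subsection{The groups $U$ and $V$}
Let $C^-$ and $C^+$ be two copies of $C$, and write $c^\pm\in C^\pm$ for the copies of $c\in C$. In the following presentations $c$ ranges over $C$. We define
\begin{align*}
U&=\langle C,t,u\ |\ tct^{-1}=a(c),\ ucu^{-1}=b(c)\rangle,\\
V_-&=\langle C^-,t_-\ |\ t_-c^-t_-^{-1}=a(c)^-\rangle,\\
V_+&=\langle C^+,t_+\ |\ t_+c^+t_+^{-1}=b(c)^+\rangle,\\
V&=\langle V_-,V_+\ |\ b(c)^-=a(c)^+\rangle.
\end{align*}
So $V=V_-*_D V_+$ is an amalgamated product over the subgroup
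$$D=b(C)^-=a(C)^+.$$
Let $\chi_V\colon V\to \Z$ vanish on $C^\pm$ and send both $t_\pm$ to 1.

\begin{prop} \label{UV:prop}
Both $U$ and $V$ are fundamental groups of admissible complexes.
\end{prop}
\begin{proof}
Take the mapping tori of $\alpha$ and $\beta$, built on two copies $\Theta^-$ and $\Theta^+$ of $\Theta$. Connect them with a cylinder $\Theta\times[0,1]$, attached to $\Theta^-$ via $\beta$ and to $\Theta^+$ via $\alpha$. We get a 2-complex with fundamental group $V$. Its 2-cells are octagons in the mapping tori and dodecagons in the cylinder.

Colour the two vertices of $\Theta^-$ with 1 and 2, and colour those of $\Theta^+$ in the opposite way. Since $\alpha$ and $\beta$ exchange the vertices, the endpoints of every edge have distinct colours.

The link of a vertex has 17 \emph{horizontal} vertices, given by the edges $x_n$, and three \emph{vertical} ones, given by the three cylinder ends attached to $\Theta^\pm$ via the identity, $\alpha$, and $\beta$. By (ii), each vertical vertex is joined to each horizontal one by exactly one edge. All the other edges join distinct horizontal vertices, and no two of them have the same endpoints by (i). So the link is connected and has no loops or multiple edges.

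Now subdivide each 2-cell by coning from a central vertex, coloured with 3. The edges of the old links are cut in two, so these links have girth at least 6. The links of the new vertices are circles of length 8 or 12. The resulting complex is admissible.

For $U$ we glue the mapping tori of $\alpha$ and $\beta$ along $\Theta$. The argument is the same, with four vertical vertices in each link.
\end{proof}

\subsection{The group $H$}
We apply Theorem \ref{retract:teo} to $V$ and $\chi_V$, and get $B$ and $N$. Note that $C^\pm<N$, that $t_+t_-^{-1}\in N$, and that $B=N\rtimes\langle t_-\rangle$. We define $H$ as the HNN extension
$$H=\langle N,e\ |\ e^{-1}c^-e=c^+\rangle.$$

\begin{prop} \label{H:prop}
The group $H$ has finite type, has no cyclic splitting, and is one-ended.
\end{prop}
\begin{proof}
It has finite type because $N$ and $C$ do. Let $H$ act on a tree with cyclic edge stabilisers. By Proposition \ref{N:prop} the subgroup $N$ fixes a vertex $v$. The non-cyclic group $C^-=eC^+e^{-1}$ fixes both $v$ and $ev$. Hence $ev=v$ and the whole of $H$ fixes $v$. So $H$ has no cyclic splitting, and it is one-ended by Stallings' theorem.
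\end{proof}

\subsection{Doubling the stable letter}
We define $\varphi\colon H\to H$ by setting
$$\varphi(n)=t_-nt_-^{-1}\quad \text{for } n\in N, \qquad \varphi(e)=e^2\cdot t_+t_-^{-1}.$$
To check that this is a homomorphism, note that
$$e^{-2}a(c)^-e^2=e^{-1}a(c)^+e=e^{-1}b(c)^-e=b(c)^+=t_+c^+t_+^{-1}.$$
Since $\varphi(c^-)=a(c)^-$, this gives $\varphi(e)^{-1}\varphi(c^-)\varphi(e)=t_-c^+t_-^{-1}=\varphi(c^+)$.

\begin{prop} \label{injective:prop}
The endomorphism $\varphi$ is injective and not surjective.
\end{prop}
\begin{proof}
Every element of $\varphi(H)$ has even exponent sum in $e$, so $e\notin\varphi(H)$.

In the following we identify $\pm1$ with its sign. A word
$$w=n_0e^{\varepsilon_1}n_1\cdots e^{\varepsilon_l}n_l, \qquad n_h\in N,\quad \varepsilon_h=\pm 1,$$
is \emph{reduced} if there is no $1\leq h<l$ with $\varepsilon_{h+1}=-\varepsilon_h$ and $n_h\in C^{\varepsilon_h}$. By Britton's lemma, a reduced word with $l\geq 1$ is non-trivial in $H$. The map $\varphi$ is injective on $N$, so it suffices to take a reduced $w$ with $l\geq 1$ and to show that $\varphi(w)\neq 1$. We have
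$$\varphi(w)=n_0'e^{2\varepsilon_1}n_1'\cdots e^{2\varepsilon_l}n_l'$$
for some $n_h'\in N$, and the definition of $\varphi$ gives
$$n_h'=t_{\varepsilon_h}n_ht_{\varepsilon_h}^{-1}\qquad \text{whenever } \varepsilon_{h+1}=-\varepsilon_h.$$

Call an index $1\leq h<l$ \emph{soft} if $\varepsilon_{h+1}=-\varepsilon_h$ and $n_h'\in C^{\varepsilon_h}$. For a soft index we set $d_h=e^{\varepsilon_h}n_h'e^{-\varepsilon_h}$, and we claim that
\begin{equation} \label{soft:eqn}
d_h\in C^{-\varepsilon_h}\setminus D.
\end{equation}
If $\varepsilon_h=+1$, write $n_h'=c^+$. Since $w$ is reduced we have $n_h\notin C^+$, hence $c^+\notin t_+C^+t_+^{-1}=b(C)^+$. So $d_h=c^-$ is not in $b(C)^-=D$. If $\varepsilon_h=-1$, write $n_h'=c^-$. In the same way $c\notin a(C)$, so $d_h=c^+$ is not in $a(C)^+=D$. This proves the claim.

For every soft $h$ we replace the subword $e^{\varepsilon_h}n_h'e^{-\varepsilon_h}$ of $\varphi(w)$ with $d_h$. These subwords are disjoint, because each block $e^{\pm 2}$ has two letters. The first and the last letter $e^{\pm 1}$ of $\varphi(w)$ survive. We are done if we show that the new word is reduced.

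Between two consecutive surviving letters there are two possibilities. The first is $e^{\varepsilon_h}n_h'e^{\varepsilon_{h+1}}$ with $h$ not soft, and this subword is reduced by definition. The second is
$$e^{\varepsilon_h}\,d_hd_{h+1}\cdots d_{h'}\,e^{\varepsilon_{h'+1}},$$
where $h,\ldots,h'$ is a maximal string of consecutive soft indices. If $h=h'$, then $d_h\notin C^{\varepsilon_h}$ by (\ref{soft:eqn}), since $C^-\cap C^+=D$. If $h<h'$, the signs alternate along the string, so the factors lie alternately in $V_-\setminus D$ and $V_+\setminus D$. By the normal form theorem for $V=V_-*_DV_+$, their product lies in neither $V_-$ nor $V_+$. In both cases the subword is reduced.
\end{proof}

\subsection{The mapping torus is hyperbolic}
Let
$$G=\langle H,t\ |\ tht^{-1}=\varphi(h) \text{ for all } h\in H\rangle.$$
By Proposition \ref{injective:prop} this is an ascending HNN extension. So $H$ embeds in $G$, the group $G$ is torsion-free, and $tHt^{-1}$ is a proper subgroup of $H$.

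\begin{prop} \label{amalgam:prop}
There is an embedding of $V$ in $U$ such that $G\cong B*_VU$.
\end{prop}
\begin{proof}
The subgroup of $G$ generated by $N$ and $t$ is $N\rtimes\langle t\rangle$, and we identify it with $B$ by setting $t=t_-$. The presentation of $G$ becomes
$$G=\langle B,e\ |\ e^{-1}c^-e=c^+,\ t_-e=e^2t_+\rangle.$$
These relations involve only $e$ and elements of $V$. So $G$ is the pushout of $B\leftarrow V\to U'$, where
$$U'=\langle V,e\ |\ e^{-1}c^-e=c^+,\ t_-e=e^2t_+\rangle.$$
The map $V\to U'$ is injective, because its composition with $U'\to G$ is the inclusion $V<B<G$.

It remains to identify $U'$ with $U$. Write $c=c^-$ and $t=t_-$, and eliminate the generators $c^+=e^{-1}ce$ and $t_+=e^{-2}te$. The three families of relations of $V$ become
$$tct^{-1}=a(c),\qquad e^{-1}a(c)e=b(c),\qquad e^{-2}tct^{-1}e^2=e^{-1}b(c)e.$$
The third follows from the first two. If we set $u=e^{-1}t$, the second may be replaced with $ucu^{-1}=b(c)$, and we get the presentation of $U$.
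\end{proof}

We do not claim that $V$ is quasiconvex or malnormal in $U$. These properties are needed only on one side of the amalgam.

\begin{prop} \label{hyperbolic:prop}
The group $G$ is hyperbolic.
\end{prop}
\begin{proof}
The subgroup $V$ is quasiconvex and malnormal in the hyperbolic group $B$, so $B$ is hyperbolic relative to $V$ by \cite[Theorem 7.11]{Bo}. A theorem of Dahmani \cite[Theorem 0.1(2)]{Da} says that, if $B$ is hyperbolic relative to $V$ and $V$ embeds in any finitely generated group $U$, then $B*_VU$ is hyperbolic relative to $U$. Here $U$ is hyperbolic by Proposition \ref{UV:prop}. A finitely generated group that is hyperbolic relative to a hyperbolic subgroup is itself hyperbolic \cite[Corollary 2.41]{Os}.
\end{proof}

Propositions \ref{H:prop}, \ref{injective:prop} and \ref{hyperbolic:prop} together prove Theorem \ref{main:teo}.

\begin{rem} \label{index:rem}
The subgroup $\varphi(H)$ has infinite index in $H$. Suppose that $\varphi(w)=ene^{-1}$ with $n\in N\setminus C^+$. The reduced word for $\varphi(w)$ found in the proof of Proposition \ref{injective:prop} then has only two letters $e^{\pm1}$, so all the indices are soft and $n$ lies in the subgroup generated by $C^-$ and $C^+$. Therefore $\varphi(H)\cap eNe^{-1}$ is contained in $eVe^{-1}$, and it has cohomological dimension at most two. It cannot have finite index in $eNe^{-1}$, which is torsion-free and contains a copy of $K$.
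\end{rem}

\section{Further research} \label{further:section}

Lazarovich \cite{La} proved that isomorphic finite index subgroups of a non-elementary hyperbolic group have the same index. By Remark \ref{index:rem}, our example says nothing about the analogous statement for subgroups of finite type.

\begin{quest}
Can a non-cyclic finite type subgroup of a hyperbolic group be isomorphic to a proper finite index subgroup of itself?
\end{quest}

The group $H$ has no cyclic splitting, but it splits over a free group of rank 16, and the endomorphism is defined using this splitting. The finitely generated example of Ollivier and Wise \cite{OW} does not split at all.

\begin{quest}
Is there a finite type subgroup of a hyperbolic group that is not co-Hopfian and has Serre's property FA? Is there one with property (T)?
\end{quest}

The groups $U$ and $V$ are 2-dimensional, and the 5-manifold enters the proof only through the group $B$. Any fibered hyperbolic group satisfying the conclusions of Theorem \ref{retract:teo} on $V$ and $N$ would serve equally well, whether or not it contains $K$.

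\begin{quest}
What is the smallest cohomological dimension of a group $G$ as in Theorem \ref{main:teo}? By \cite{Ge} and \cite{Se} it is at least three.
\end{quest}

\end{document}
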